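# Global large-data solutions of the stochastic third grade fluid equations with no-slip or slip boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global $H^2$ solutions of the stochastic third grade fluid equations, for data of arbitrary size, in every smooth bounded domain of $\mathbb R^2$ or $\mathbb R^3$. The boundary condition may be no-slip or Navier slip. In two dimensions the solutions are pathwise unique and probabilistically strong, and $H^3$ regularity persists for all time. The no-slip results are new even without noise. The proof rests on an equivalent $H^2$ norm for which the drift satisfies a linear growth inequality.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer normal $\mathbf n$. Fix $\nu\ge0$, $\alpha,\beta>0$ and $\gamma\in\mathbb R$. In the usual notation, $\alpha=\alpha_1$ and $\gamma=\alpha_1+\alpha_2$. For a vector field $u$ put
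$$L=\nabla u=(\partial_ju_i),\qquad A=A(u)=L+L^T,\qquad S=|A|^2A,\qquad \upsilon=\upsilon(u)=u-\alpha\Delta u .$$
We study
$$d\upsilon=\big[\nu\Delta u-u\cdot\nabla\upsilon-L^T\upsilon+\gamma\operatorname{div}A^2+\beta\operatorname{div}S-\nabla\pi+f\big]dt+\sigma(t,u)\,dB,\qquad \operatorname{div}u=0, \tag{1}$$
with $u(0)=u_0$ and one of the boundary conditions
$$\text{(D)}\quad u=0,\qquad\qquad \text{(N)}\quad u\cdot\mathbf n=0,\quad (A\mathbf n)_{\rm tan}=0 .$$

Let $P$ be the Leray projection of $L^2$ onto the space $H$ of divergence-free fields tangent to $\Gamma$. Let $V=H\cap H^1_0$ in case (D) and $V=H\cap H^1$ in case (N), with inner product
$$(u,\varphi)_V=(u,\varphi)+\tfrac\alpha2(A(u),A(\varphi)).$$
Let $W$ consist of the fields in $V\cap H^2$ that satisfy the boundary condition. For $u\in W$ and $\varphi\in V$ we have $(u,\varphi)_V=(\upsilon,\varphi)$, and we define
$$\mathcal N(u)[\varphi]=-\tfrac\nu2(A,A(\varphi))+(\upsilon,\,u\cdot\nabla\varphi-\varphi\cdot\nabla u)-(\gamma A^2+\beta S,\nabla\varphi).$$
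Sobolev embedding gives $\|\mathcal N(u)\|_{V'}\le C(1+\|u\|_{H^2})^3$.

**Hypotheses.** $B$ is a cylindrical Wiener process on a separable Hilbert space, defined on a stochastic basis satisfying the usual conditions. For some $p\ge2$, the datum $u_0\in L^p(\Omega;W)$ is $\mathcal F_0$-measurable and $f\in L^p(\Omega;L^2(0,T;L^2))$ is progressively measurable. The coefficient $\sigma$ is Borel on $[0,T]\times W$, and its Hilbert–Schmidt norms satisfy
$$\|\sigma(t,u)\|_{HS(L^2)}\le C_\sigma(1+\|u\|_{H^2}),\qquad \|\sigma(t,u)-\sigma(t,z)\|_{HS(V')}\le C_\sigma\|u-z\|_V. \tag{2}$$

A *solution* is an adapted process with paths in $C([0,T];V)\cap L^\infty(0,T;W)$ such that, for all $\varphi\in V$ and $t\le T$,
$$(u(t)-u_0,\varphi)_V=\int_0^t\big(\mathcal N(u)[\varphi]+(f,\varphi)\big)ds+\int_0^t(\sigma(s,u)\,dB,\varphi).$$
A *martingale solution* is a solution on some stochastic basis on which $(u_0,f,B)$ has the prescribed law.

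### Best previously known results

*Slip condition.* Busuioc and Iftimie [5, 6] constructed global deterministic $H^2$ solutions in $\mathbb R^n$ and under (N), and proved uniqueness for $n=2$.

Cipriano, Didier and Guerra [8] proved stochastic well-posedness under (N) for $n=2$. They assume a simply connected, non-axisymmetric domain, finite-dimensional noise of strictly sublinear growth, $p\ge6$, and an exponential moment of the data. Almeida and Cipriano [1] obtained martingale solutions in non-axisymmetric three-dimensional domains.

Stochastic $H^3$ solutions are known locally in time under (N) [18], and globally on the two-dimensional torus for additive noise [12].

*No-slip condition.* Regular deterministic solutions are known locally in time or for small data [2, 3, 17]. Tahraoui and Cipriano [19], working in two dimensions, record global existence for large data as an open problem.

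Nouira, Cipriano and Tahraoui [16] obtained global martingale solutions in the energy class $H^1$, without uniqueness, under the restriction $3\alpha^2+4\gamma^2\le24\nu\beta$.

### New results

Put $U=|A|A$ and $\Lambda(u)=\|U\|_{H^1(\mathcal O)}$.

**Theorem 1.** *Assume the hypotheses above, with either (D) or (N).*

**(a)** *For $n=2,3$ there is a martingale solution, and it satisfies*
$$\mathbb E\sup_{t\le T}\|u\|_{H^2}^p+\mathbb E\Big(\int_0^T\Lambda(u)^2dt\Big)^{p/2}\le C\Big(1+\mathbb E\|u_0\|_{H^2}^p+\mathbb E\|f\|^p_{L^2(0,T;L^2)}\Big). \tag{3}$$

**(b)** *For $n=2$ there is a solution on the given stochastic basis. It is pathwise unique and satisfies (3).*

**(c)** *Let $n=2$. Suppose also that $u_0\in H^3$ and $f\in L^2(0,T;H^1)$ almost surely, and that $\|\sigma(t,u)\|_{HS(H^1)}\le C(1+\|u\|_{H^3})$. Then $\sup_{t\le T}\|u(t)\|_{H^3}<\infty$ almost surely.*

**(d)** *For $n=3$, two solutions with the same data and noise coincide if one of them has paths in $L^1(0,T;W^{2,3})$.*

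Under (D), parts (b) and (c) with $\sigma=0$ solve the two-dimensional large-data problem, and part (a) gives large-data $H^2$ solutions in three dimensions. Under (N), the theorem removes all the restrictions of [8] listed above and gives global $H^3$ regularity in the plane. No relation between $\nu,\alpha,\beta,\gamma$ is needed. Unconditional uniqueness in three dimensions is not proved here.

The core of the proof is deterministic. Define
$$Mu=P\upsilon(u),\qquad F_0(u)=M^{-1}P\big(-u\cdot\nabla\upsilon-L^T\upsilon+\gamma\operatorname{div}A^2+\beta\operatorname{div}S\big),$$
and $F(u)=F_0(u)+\nu M^{-1}P\Delta u$. The map $F:W\cap H^3\to W$ is continuous, and $(F(u),\varphi)_V=\mathcal N(u)[\varphi]$.

**Theorem 2.** *There is an inner product $\langle\cdot,\cdot\rangle$ on $W$, equivalent to that of $H^2$, with the following properties.*

**(i)** *There are $c,C>0$ such that $\langle F(u),u\rangle+c\,\Lambda(u)^2\le C\langle u,u\rangle$ for all $u\in W\cap H^3$.*

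**(ii)** *There is an orthonormal basis of $V$ that lies in $W\cap H^3$ and is an orthogonal basis of $(W,\langle\cdot,\cdot\rangle)$.*

**Method.** As in [6], we first test the equation with $Mu$. Under (D) this leaves a top-order term involving the Stokes pressure, in the sense of Liu, Liu and Pego [15]. That term must be estimated with the weight $|A|^2$, which need not be a Muckenhoupt weight (compare [14]).

In Section 4 we majorize $|A|^2$ by a Muckenhoupt weight that agrees with it on $\Gamma$. This reduces the pressure term to a trace norm of $U$. In Section 5 we control that norm by an energy built from tangential differences. A difference of step $h$ is used only within distance $Rh$ of the boundary, which keeps the transport terms harmless. The dissipation gains a factor $\log R$, while the quartic errors are bounded independently of $R$.

## 2. Tools

Constants $c$, $C$, and those implicit in $\lesssim$, never depend on $u$ or on the parameters $R,\eta$ introduced later, unless a subscript says so. Write $\varrho(x)=\operatorname{dist}(x,\Gamma)$ for $x\in\mathbb R^n$, and
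$$D=\int_{\mathcal O}|A|^2|\nabla A|^2 .$$
Then $\Lambda^2$ is comparable to $D+\|A\|_4^4$. We use the following known facts.

**Stokes regularity.** $P$ is bounded on $L^4$ and on every $H^k$. For both boundary conditions, $M:W\cap H^{k+2}\to H\cap H^k$ is an isomorphism for $k\ge0$. The operator $M$ is self-adjoint in $H$ and has a basis of smooth eigenfunctions. Applying $M^{-1}P$ to smooth approximations of $Mu$ shows that smooth fields are dense in $W\cap H^3$.

**Korn's inequality.** Pointwise, $|\nabla^2u|\lesssim|\nabla A|$. For each $u\in W$ there is a rigid motion $r\in W$, possibly zero, with $\|u-r\|_{W^{1,4}}\lesssim\|A\|_4$.

**Hardy's inequalities.** We have $\|z/\varrho\|_2\lesssim\|\nabla z\|_2$ on $H^1_0$, and $\|\varrho^{-1/4}z\|_2\lesssim\|z\|_{H^{1/4}(\mathcal O)}$. We also use the one-dimensional Hardy inequality.

**Matrix inequalities.** For matrices $X,Y$,
$$\begin{aligned}|X-Y|^2\le(|X|+|Y|)|X-Y|&\simeq\big||X|X-|Y|Y\big|,\\ (|X|^2X-|Y|^2Y):(X-Y)&\ge\tfrac12(|X|^2+|Y|^2)|X-Y|^2.\end{aligned} \tag{4}$$

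**Green function** [13]. The Dirichlet Green function of $-\Delta$ in $\mathcal O$ satisfies
$$|\nabla_x^k\nabla_zG(x,z)|\lesssim|x-z|^{1-n-k},\qquad k=0,1,2. \tag{5}$$

**Weighted Stokes estimate** (Fröhlich [10]). For a weight $w$ on $\mathbb R^n$ put
$$\|X\|_w^2=\int_{\mathcal O}|X|^2w,\qquad [w]=\sup_{\text{balls }\mathsf B}\big(\operatorname{avg}_{\mathsf B}w\big)\big(\operatorname{avg}_{\mathsf B}w^{-1}\big).$$
Suppose $[w]<\infty$ and $\lambda>0$. Let $v,k\in H^2\cap H_0^1$ and $\pi\in H^1$ satisfy $\lambda v-\Delta v+\nabla\pi=b$ and $\operatorname{div}v=\operatorname{div}k$. Then
$$\lambda\|v\|_w+\|\nabla^2v\|_w+\|\nabla\pi\|_w\le C\big(\|b\|_w+\|\nabla\operatorname{div}k\|_w+\lambda\|k\|_w\big), \tag{6}$$
where $C$ depends only on $\mathcal O$ and an upper bound for $[w]$. In [10] the last term involves a negative norm of $\operatorname{div}k$, which is at most $\|k\|_w$. The weighted solution of [10] equals $v$, because $L^2(w)\subset L^s(\mathcal O)$ for some $s>1$ and solutions in $W^{2,s}$ are unique.

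We need two complements, with the same dependence of the constants:
$$\|Pb\|_w\le C\|b\|_w\quad(b\in L^2),\qquad \|\nabla v\|_w\le C\|\nabla^2v\|_w. \tag{7}$$
For the first, take $k=0$ in (6). As $\lambda\to\infty$ we have $\lambda v\to Pb$ in $L^2$, and Fatou's lemma applies. The second is the weighted Poincaré inequality, since $\nabla v$ has mean zero.

## 3. Testing with the Stokes operator

Let $u\in W$ be smooth. Define the Stokes pressure $p_S$, of mean zero, and the quantity $\Pi$ by
$$\nabla p_S=(I-P)\Delta u,\qquad \Pi=\big\||A|\nabla p_S\big\|_2 .$$
With $\omega=L-L^T$ we have $\Delta u=\operatorname{div}\omega$. If $\tilde\omega\in H^1$ is antisymmetric and $\tilde\omega\mathbf n=\omega\mathbf n$ on $\Gamma$, then $\operatorname{div}(\omega-\tilde\omega)$ is orthogonal to gradients. Hence
$$\nabla p_S=(I-P)\operatorname{div}\tilde\omega. \tag{8}$$

**Lemma 3.** *For smooth $u\in W$,*
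$$(F_0(u),u)_V\le-\tfrac\beta4\|A\|_4^4+C\|u\|_V^2, \tag{9}$$
$$(MF_0(u),Mu)\le-\tfrac{\alpha\beta}4D+C\big(\Pi^2+\|A\|_4^4+\|u\|_{H^2}^2\big). \tag{10}$$
*In case (N), $\Pi^2\lesssim\|A\|_4^4$.*

*Proof.* The left side of (9) equals $-\frac\gamma2\int\operatorname{tr}A^3-\frac\beta2\|A\|_4^4$, so Young's inequality gives (9).

Let $m=Mu=u-\alpha\Delta u+\alpha\nabla p_S$. Since $u\cdot\nabla\nabla p_S+L^T\nabla p_S=\nabla(u\cdot\nabla p_S)$, we may replace $\upsilon$ by $m$ in the definition of $F_0$. Thus
$$(MF_0,m)=-\tfrac12\int m\cdot Am+(\gamma\operatorname{div}A^2+\beta\operatorname{div}S,\,m). \tag{11}$$
Because $\int u\cdot Au=0$,
$$\Big|\int m\cdot Am\Big|=\Big|\int(m+u)\cdot A(m-u)\Big|\lesssim\|u\|_{H^2}(D^{1/2}+\Pi).$$
Also
$$|(\operatorname{div}A^2,m)|\lesssim D^{1/2}\|u\|_{H^2},\qquad (\operatorname{div}S,u)\le0,\qquad |(\operatorname{div}S,\nabla p_S)|\lesssim D^{1/2}\Pi .$$
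Two integrations by parts give
$$(\operatorname{div}S,\Delta u)=\tfrac12\int\nabla S:\nabla A+\mathcal B\ \ge\ \tfrac12D+\mathcal B,\qquad \mathcal B=\int_\Gamma\big(S\mathbf n\cdot\Delta u-S:\partial_{\mathbf n}\nabla u\big).$$

At a boundary point choose Cartesian coordinates with $\mathbf n=e_n$, and let $a,b<n$. The integrand of $\mathcal B$ is
$$\sum_{i,a}\big(S_{in}\partial_a^2u_i-S_{ia}\partial_n\partial_au_i\big).$$
Write $X\approx0$ if $|X|\lesssim|u|+|\nabla u|$. We differentiate the boundary conditions along $\Gamma$.

- Under (D), $S_{ab}=0$ and $\partial_a\partial_bu_i\approx0$. Hence also $\partial_n\partial_au_n=-\sum_b\partial_a\partial_bu_b\approx0$.
- Under (N), $S_{an}=0$, $\partial_a\partial_bu_n\approx0$ and $\partial_a(\partial_nu_b+\partial_bu_n)\approx0$.

In both cases the integrand is $O(|A|^3(|u|+|\nabla u|))$. Subtracting a rigid motion in $W$ changes none of $A,\mathcal B,p_S$. To estimate $\mathcal B$ and $\Pi$ we may therefore assume $\|u\|_{W^{1,4}}\lesssim\|A\|_4$. The trace inequality $W^{1,1}(\mathcal O)\to L^1(\Gamma)$ gives
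$$|\mathcal B|\lesssim D^{1/2}\|A\|_4^2+\|A\|_4^4 .$$
Young's inequality now proves (10).

Under (N), for a tangent vector $\tau$ we have $\tau\cdot\omega\mathbf n=-2\mathbf n\cdot\partial_\tau u=2u\cdot\partial_\tau\mathbf n$. So the tangent vector $\omega\mathbf n$ equals $\mathcal Ku$ for a fixed smooth matrix field $\mathcal K$. Extend $\mathcal K$ and $\mathbf n$ smoothly, and use $\tilde\omega=\mathcal Ku\otimes\mathbf n-\mathbf n\otimes\mathcal Ku$ in (8). This gives $\|\nabla p_S\|_4\lesssim\|A\|_4$, and hence $\Pi^2\lesssim\|A\|_4^4$. ∎

## 4. A Muckenhoupt weight adapted to the strain

In Sections 4 and 5 the boundary condition is (D), and $u\in W$ is smooth and nonzero. Time plays no role there, and $t$ denotes the distance to $\Gamma$.

Fix $\ell_0\le1$ so that $(y,t)\mapsto y-t\mathbf n(y)$ is a diffeomorphism from $\Gamma\times[0,2\ell_0]$ onto $\{x\in\overline{\mathcal O}:\varrho\le2\ell_0\}$. We use $(y,t)$ as coordinates on this collar. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$.

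For $x\in\mathcal O$ let $\bar x$ be a nearest point of $\Gamma$, and put
$$e=\frac{x-\bar x}{\varrho(x)},\qquad Z=\nabla u-\frac{u\otimes e}{\varrho}.$$
If $\tau\perp e$, then $\tau\cdot\nabla u=Z\tau$.

**Lemma 4.** *There are a weight $w$ with $[w]\lesssim1$ and a function $g\ge0$ with $\|g\|_2\lesssim\Lambda$ such that, in $\mathcal O$,*
$$w=|U|+\varrho g,\qquad |Z|^2+w^{1/2}|Z|\lesssim\varrho g,\qquad |u|/\varrho+|\nabla u|\lesssim w^{1/2}. \tag{12}$$

*Proof.* Extend $U$ to a compactly supported Lipschitz function with $\|U\|_{H^1(\mathbb R^n)}\lesssim\Lambda$. Define
$$\Phi(x)=\int_{\mathbb R^n}\frac{|\nabla U(z)|}{|x-z|^{n-1/4}}\,dz,\qquad g=\varrho^{-1/4}\Phi,\qquad w=|U|+\varrho^{3/4}\Phi .$$
As $\Phi$ is a Riesz potential of order $1/4$, we have $\|\Phi\|_{H^{1/4}(\mathcal O)}\lesssim\Lambda$. Hardy's inequality gives $\|g\|_2\lesssim\Lambda$.

For a ball $\mathsf B$ of radius $r$ and any $x\in\mathsf B$,
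$$\operatorname{avg}_{\mathsf B}\Phi\lesssim\Phi(x),\qquad \operatorname{avg}_{\mathsf B}|U-U(x)|\lesssim\int_{\mathsf B}\frac{|\nabla U(z)|}{|x-z|^{n-1}}dz\lesssim r^{3/4}\Phi(x). \tag{13}$$
The first inequality holds for each function $|\cdot-z|^{1/4-n}$, and hence for $\Phi$ by Fubini's theorem.

Put $\ell=r+\sup_{\mathsf B}\varrho$. By (13), for $x\in\mathsf B\setminus\Gamma$,
$$\operatorname{avg}_{\mathsf B}w\lesssim|U(x)|+\ell^{3/4}\Phi(x)\le(\ell/\varrho(x))^{3/4}\,w(x).$$
Dividing by $w(x)$ and averaging bounds $[w]$ by $C\sup_{\mathsf B}\operatorname{avg}_{\mathsf B}(\ell/\varrho)^{3/4}$. This supremum is finite. Indeed, if the centre of $\mathsf B$ is at distance at least $2r$ from $\Gamma$, then $\varrho\simeq\ell$ on $\mathsf B$. Otherwise $\ell\le4r$, and $|\mathsf B\cap\{\varrho<t\}|\lesssim r^{n-1}t$ for $t\le4r$.

Now fix $x\in\mathcal O$. Since $\Delta u=\operatorname{div}(A-A(x))$ and $u|_\Gamma=0$,
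$$u(x')=\int_{\mathcal O}(A(z)-A(x))\nabla_zG(x',z)\,dz .$$
We may differentiate under the integral at $x'=x$, by (5) and because $A(z)-A(x)=O(|z-x|)$.

The function $k=\nabla_zG(\cdot,z)$ vanishes on $\Gamma$, so $\nabla k(\bar x)=\partial_ek(\bar x)\otimes e$. If $|x-z|\ge2\varrho(x)$, use Taylor's formula on $[\bar x,x]$ together with (5). Otherwise use (5) directly. In both cases
$$\Big|\nabla k(x)-\frac{k(x)\otimes e}{\varrho(x)}\Big|\lesssim\min\Big(1,\frac{\varrho(x)}{|x-z|}\Big)|x-z|^{-n}.$$
Consequently
$$|Z(x)|\lesssim\sum_{r\in2^{\mathbb Z}}\min\Big(1,\frac{\varrho(x)}r\Big)\,r^{-n}\int_{\mathcal O\cap\{|z-x|<r\}}|A(z)-A(x)|\,dz .$$
By (4), both $|A(z)-A(x)|^2$ and $|A(x)||A(z)-A(x)|$ are $\lesssim|U(z)-U(x)|$. Using (13) and summing the geometric series, we obtain
$$|Z|\lesssim(\varrho^{3/4}\Phi)^{1/2},\qquad |A||Z|\lesssim\varrho^{3/4}\Phi .$$
This proves the middle estimate in (12). The last one follows from $(u\otimes e+e\otimes u)/\varrho=A-Z-Z^T$ and $|u|\le|u\otimes e+e\otimes u|$. ∎

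**Lemma 5.** $\ \Pi^2\lesssim\Lambda\,\|U\|_{H^{1/2}(\Gamma)}$.

*Proof.* On $\Gamma$ we have $\nabla u=A\mathbf n\otimes\mathbf n$. Hence, for $y,z\in\Gamma$,
$$|\omega(y)|\lesssim|A(y)|,\qquad |\omega(z)-\omega(y)|\lesssim|A(z)-A(y)|+|z-y||A(y)|.$$
Extend $\omega|_\Gamma$ by
$$\tilde\omega(y,t)=\chi(t/\ell_0)\int_\Gamma k_t(y,z)\,\omega(z)\,dz,\qquad k_t(y,z)=\frac{\chi(|y-z|/t)}{\int_\Gamma\chi(|y-z'|/t)\,dz'} .$$
We have $\int_\Gamma k_t\,dz=1$ and $|\nabla_{y,t}k_t|\lesssim t^{-n}1_{|y-z|<t}$. Therefore
$$|\nabla\tilde\omega(y,t)|\lesssim|A(y)|+t^{-n}\int_{\Gamma\cap\{|z-y|<t\}}|A(z)-A(y)|\,dz .$$
In particular $\tilde\omega$ is Lipschitz. For $t<\ell_0$ put
$$\psi(y,t)=|U(y)|+t^{-n}\int_{\Gamma\cap\{|z-y|<t\}}|U(z)-U(y)|\,dz .$$
By (4) and Cauchy–Schwarz,
$$|A(y)||\nabla\tilde\omega|+t|\nabla\tilde\omega|^2\lesssim\psi,$$
$$\|\psi\|_2^2\lesssim\|U\|_{L^2(\Gamma)}^2+\iint_{\Gamma\times\Gamma}\frac{|U(z)-U(y)|^2}{|z-y|^n}\,dz\,dy\simeq\|U\|_{H^{1/2}(\Gamma)}^2 .$$
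Moreover $w(y,t)\le|A(y)|^2+tg'$, where $g'=g+|U(y,t)-U(y,0)|/t$. Hardy's inequality in $t$ gives $\|g'\|_2\lesssim\Lambda$ on the collar. By (8) and (7),
$$\Pi^2\le\|\nabla p_S\|_w^2\lesssim\|\nabla\tilde\omega\|_w^2\lesssim\|\psi\|_2^2+\|g'\|_2\|\psi\|_2 .$$
Finally, $\|U\|_{H^{1/2}(\Gamma)}\lesssim\Lambda$ by the trace theorem. ∎

## 5. A boundary-layer energy

Choose finitely many smooth vector fields $\tau_j$ on $\Gamma$ that span every tangent space. Let $\phi_h=\phi_h^j$ be the flow on the collar that moves $y$ along $\tau_j$ and fixes $t$. It preserves $\varrho$. For $|h|\le1$ we have $|\nabla\phi_h-I|\lesssim|h|$, and the Jacobian $J_h$ is bounded above and below.

Write $X_h=X\circ\phi_h$ and $\delta X=X_h-X$. Then
$$|\delta X|\lesssim\int_0^h|\nabla X|_s\,ds,\qquad |\delta u|\lesssim\int_0^h|Z|_s\,ds. \tag{14}$$
For $\ell\le\ell_0$ put $\mathcal O_\ell=\mathcal O\cap\{\varrho<\ell\}$ and $T_\ell=\mathcal O\cap\{\ell/2<\varrho<\ell\}$. These sets are invariant under the flows, and
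$$\|X\|_{L^2(\mathcal O_\ell)}\lesssim\ell^{1/2}\|X\|_{H^1},\qquad \int_0^{\ell_0}\|X\|_{L^2(T_\ell)}^2\frac{d\ell}\ell\le\|X\|_2^2. \tag{15}$$

Let $R\ge16$. We write $\ell=Rh$ throughout, and set $\chi^\ell=\chi(\varrho/\ell)$. Define
$$Q(X,Y)=\sum_j\int_0^{\ell_0/R}\!\!\int_{\mathcal O}\chi^\ell\,\delta X:\delta Y\,dx\,\frac{dh}{h^3},\qquad Q(X)=Q(X,X).$$

**Lemma 6.** *For $X\in H^1$ and $0<\eta<1$,*
$$Q(X)\lesssim R^2\|\nabla X\|_2^2, \tag{16}$$
$$\|X\|_{H^{1/2}(\Gamma)}^2\le C\eta\|\nabla X\|_2^2+\frac{C}{\eta\log R}\,Q(X)+C_{R,\eta}\|X\|_2^2. \tag{17}$$

*Proof.* Put
$$a(t)=\|\nabla X(\cdot,t)\|_{L^2(\Gamma)},\qquad E(t,h)=\sum_jh^{-2}\|\delta X(\cdot,t)\|_{L^2(\Gamma)}^2 .$$
For $t,t'<\ell$ we have $\|\delta X(\cdot,t)\|_{L^2(\Gamma)}\lesssim\int_0^\ell a+h\,a(t')$. Averaging in $t'$ bounds this by $C\int_0^\ell a$. Thus
$$Q(X)\lesssim R^2\int_0^{\ell_0}\Big(\frac1\ell\int_0^\ell a\Big)^2d\ell ,$$
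and Hardy's inequality gives (16).

Let $h_1=\ell_0/R$. Locally on $\Gamma$, compositions of $n-1$ of the flows give coordinates centred at any point. Applying the triangle inequality in the Gagliardo seminorm therefore gives
$$\|X\|^2_{H^{1/2}(\Gamma)}\le C\int_0^{h_1}E(0,h)\,dh+C_R\|X\|_{L^2(\Gamma)}^2 .$$
The last term is at most $\eta\|\nabla X\|_2^2+C_{R,\eta}\|X\|_2^2$.

For $\eta h/2<t<\eta h$ we have $E(0,h)\lesssim E(t,h)+h^{-2}(\int_0^{\eta h}a)^2$. Average in $t$, integrate in $h$, and use Hardy's inequality:
$$\int_0^{h_1}E(0,h)\,dh\lesssim\eta\|\nabla X\|_2^2+\frac1\eta\int_0^{h_1}\!\!\int_{I_t}E(t,h)\frac{dh}h\,dt,\qquad I_t=\Big(\frac t\eta,\frac{2t}\eta\Big)\cap(0,h_1).$$

Telescoping gives $E(t,kh)\le CE(t,h)$ for positive integers $k$ with $kh\le1$, where $C$ is independent of $k$. Hence, for every integer $i\ge0$,
$$\int_{I_t}E(t,h)\frac{dh}h\le C\int_{2^{-i}I_t}E(t,h)\frac{dh}h .$$
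The intervals $2^{-i}I_t$ are disjoint, and at least $\log_2R-3$ of them lie in $(2t/R,t)$. For $h$ in that range we have $h<h_1$ and $\chi(t/(Rh))=1$. Summing over these $i$ bounds the double integral by $CQ(X)/\log R$. This proves (17). ∎

### An integration by parts formula

Let $\Sigma$ be a smooth symmetric matrix field, and let $z$ be a smooth vector field vanishing on $\Gamma$. The chain rule gives
$$\delta\nabla z=\nabla\delta z+O(h|\nabla z|_h),\qquad \operatorname{div}\delta\Sigma=\delta\operatorname{div}\Sigma+O(h|\nabla\Sigma|_h).$$
Since $\delta z=0$ on $\Gamma$, integration by parts yields
$$\tfrac12Q(\Sigma,A(z))=-Q(\operatorname{div}\Sigma,z)-\mathcal I(\Sigma,z)+O\big(\mathcal R(\nabla\Sigma,\nabla z)\big), \tag{18}$$
where
$$\mathcal I(\Sigma,z)=\sum_j\int_0^{\ell_0/R}\!\!\int_{T_\ell}(\delta\Sigma\,\nabla\chi^\ell)\cdot\delta z\,dx\,\frac{dh}{h^3},$$
$$\mathcal R(X,Y)=\sum_j\int_0^{\ell_0}\sup_{|s|\le\ell}\int_{\mathcal O_\ell}|X|\,|Y|_s\,dx\,\frac{d\ell}\ell .$$
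To bound the remainder we used (14), a change of variables along the flow, and $dh/h=d\ell/\ell$. In the same way,
$$|Q(X,Y)|\lesssim\mathcal R(\nabla X,\nabla Y). \tag{19}$$
The constants in (18) and (19) do not depend on $R$.

**Lemma 7.** *There are $c_1,C_1>0$, independent of $R$, such that*
$$Q\big(A(F_0(u)),A\big)\le-c_1Q(U)+C_1\Lambda^2+C_R\|u\|_{H^2}^2 .$$

*Proof.* **Step 1: the total stress.** A direct computation gives
$$\operatorname{div}(u\cdot\nabla A+L^TA-AL^T)=u\cdot\nabla\Delta u+L^T\Delta u+\tfrac14\nabla|A|^2 .$$
Let $q=\alpha(L^TA-AL^T)+\gamma A^2$. This matrix is symmetric and quadratic in $L$. Put $v=F_0(u)+u\cdot\nabla u$. By the definition of $F_0$, there is a smooth $\pi$ such that
$$\Sigma:=\alpha A(F_0(u))+\alpha\,u\cdot\nabla A+q+\beta S-\pi I\qquad\text{satisfies}\qquad\operatorname{div}\Sigma=v. \tag{20}$$
Since $A(u\cdot\nabla u)=u\cdot\nabla A+L^2+(L^T)^2$, we can also write $\Sigma=\alpha A(v)+q'+\beta S-\pi I$, with $q'$ quadratic in $L$. Thus
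$$v-\alpha\Delta v+\nabla(\pi-\alpha\operatorname{div}v)=\operatorname{div}(q'+\beta S),\qquad \operatorname{div}v=\operatorname{div}(u\cdot\nabla u)=\operatorname{tr}L^2 .$$
Both $v$ and $u\cdot\nabla u$ vanish on $\Gamma$. Take $w$ from Lemma 4 and apply (6) and (7) with the weight $1/w$, noting that $[1/w]=[w]$. Since $|L|\lesssim w^{1/2}$,
$$\Theta:=\|\nabla\Sigma\|_{1/w}+\|\nabla v\|_{1/w}\lesssim\big\||A|^2|\nabla A|+|L||\nabla L|+|u||L|\big\|_{1/w}\lesssim\Lambda+\|u\|_{H^2}. \tag{21}$$
As $\operatorname{tr}A=0$, we have $Q(\pi I,A)=0$. So (20) and (4) give
$$\alpha Q(A(F_0(u)),A)\le-cQ(U)+|Q(\alpha u\cdot\nabla A+q,A)|+|Q(\Sigma,A)|. \tag{22}$$

**Step 2: transport and quadratic terms.** By (12) and (4),
$$|\delta(u\cdot\nabla A)|+|\delta q|\lesssim(w+w_h)^{1/2}\big(\varrho|\nabla A|+\varrho|\nabla A|_h+|\delta L|\big),$$
$$(w+w_h)^{1/2}|\delta A|\lesssim|\delta U|+\big(\varrho(g+g_h)|\delta U|\big)^{1/2}\lesssim|\delta U|+\varrho(g+g_h).$$
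We have $\int\chi^\ell h^{-3}dh\le R^2/\varrho^2$. Hence, for any $X\in L^2$, the functions $\varrho X$ and $\varrho X_h$ have norm $\lesssim R\|X\|_2$ in $L^2(\chi^\ell h^{-3}dx\,dh)$. Cauchy–Schwarz and (16) give
$$|Q(\alpha u\cdot\nabla A+q,A)|\lesssim R^2\|u\|_{H^2}\Lambda. \tag{23}$$

**Step 3: the stress term.** Apply (18) with $z=u$. By (12) and (15), for $|s|\le\ell$,
$$\int_{\mathcal O_\ell}(|\nabla\Sigma|+|\nabla v|)\,|\nabla u|_s\lesssim\Theta\,\|w\|_{L^2(\mathcal O_\ell)}\lesssim\ell^{1/2}\Theta\Lambda .$$
So $Q(v,u)$ and the remainder in (18) are $O(\Theta\Lambda)$.

Next, (14) and $|\nabla\chi^\ell|\lesssim1/\ell$ give
$$|\mathcal I(\Sigma,u)|\lesssim\sum_j\int_0^{\ell_0}\sup_{|s|\le\ell}\frac1\ell\int_{T_\ell}|\nabla\Sigma|\,|Z|_s\,dx\,\frac{d\ell}\ell .$$
Since $w\le w_s+|U-U_s|+\varrho g$, the bounds (12) imply
$$w^{1/2}|Z|_s\lesssim(w^{1/2}|Z|)_s+|Z|_s^2+|U-U_s|+\varrho g\lesssim\varrho(g+g_s)+|U-U_s| .$$
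For $|s|\le\ell$, the right side has $L^2(T_\ell)$ norm $\lesssim\ell\,\|g+|\nabla U|\|_{L^2(T_\ell)}$. By Cauchy–Schwarz and (15),
$$|\mathcal I(\Sigma,u)|\lesssim\int_0^{\ell_0}\|w^{-1/2}\nabla\Sigma\|_{L^2(T_\ell)}\,\big\|g+|\nabla U|\big\|_{L^2(T_\ell)}\frac{d\ell}\ell\lesssim\Theta\Lambda .$$
Thus $|Q(\Sigma,A)|\lesssim\Theta\Lambda$, uniformly in $R$. Combining this with (21)–(23) and Young's inequality proves the lemma. ∎

The next lemma will give the regularity of the Galerkin basis.

**Lemma 8.** *If $u$ is a finite linear combination of eigenfunctions of $M$ and $m=Mu$, then*
$$Q(A(u),A(m))\ge-C_2\|m\|_V^2,$$
*with $C_2>0$ independent of $R$.*

*Proof.* Let $\Sigma=\alpha(p_SI-A(u))$. Then $\operatorname{div}\Sigma=m-u$ and $\|\Sigma\|_{H^2}+\|u\|_{H^2}\lesssim\|m\|_V$. The field $m$ is smooth, divergence free, and vanishes on $\Gamma$. So (18) with $z=m$ gives
$$\tfrac\alpha2Q(A(u),A(m))=Q(m)-Q(u,m)+\mathcal I(\Sigma,m)+O\big(\mathcal R(\nabla\Sigma,\nabla m)\big).$$
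Here $Q(m)\ge0$. By (19), and by (15) applied to $\nabla u$ and $\nabla\Sigma$, the second and fourth terms are $O(\|m\|_V^2)$.

To treat $\mathcal I$, put $Y=(\delta\Sigma)\nabla\varrho$ and change variables in the term containing $m_h$. The inner integral becomes
$$\int_{T_\ell}\ell^{-1}\chi'(\varrho/\ell)\,(J_{-h}Y_{-h}-Y)\cdot m\,dx .$$
Now
$$J_{-h}Y_{-h}-Y=-(\Sigma_h-2\Sigma+\Sigma_{-h})\nabla\varrho+O(h|\Sigma-\Sigma_{-h}|).$$
Its $L^2(T_\ell)$ norm is $\lesssim h^2\||\nabla\Sigma|+|\nabla^2\Sigma|\|_{L^2(T_\ell)}$. By (15) and Hardy's inequality,
$$|\mathcal I(\Sigma,m)|\lesssim\|\Sigma\|_{H^2}\|m/\varrho\|_2\lesssim\|m\|_V^2 .\qquad∎$$

## 6. Proof of Theorem 2

Define
$$\langle u,z\rangle=(Mu,Mz)+\kappa\,Q(A(u),A(z))+K(u,z)_V,$$
where $\kappa=0$ in case (N). By (16), this is equivalent to the $H^2$ inner product for any fixed $\kappa,K\ge0$ and $R$.

**Part (i).** By density it suffices to consider smooth $u$. The viscous operator $\nu M^{-1}P\Delta$ is bounded on $W$, so it suffices to treat $F_0$. In case (N), the claim follows from Lemma 3 once $K$ is large.

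In case (D), estimate (10), Lemma 5 and Young's inequality give $c_0,C_0>0$ such that
$$(MF_0(u),Mu)\le-3c_0\Lambda^2+C_0\|U\|_{H^{1/2}(\Gamma)}^2+C\big(\|A\|_4^4+\|u\|_{H^2}^2\big).$$
Apply (17) to $U$ and add $\kappa$ times Lemma 7. With $C_3$ independent of $R$, $\eta$ and $\kappa$, we obtain
$$\begin{aligned}(MF_0,Mu)+\kappa Q(A(F_0),A)\le{}&(-3c_0+\kappa C_1+C_3\eta)\Lambda^2+\Big(\frac{C_3}{\eta\log R}-\kappa c_1\Big)Q(U)\\&+C_{R,\eta,\kappa}\big(\|A\|_4^4+\|u\|_{H^2}^2\big).\end{aligned}$$
Choose the parameters in the following order:

1. $\kappa>0$ with $\kappa C_1\le c_0$ and $\kappa C_2\le\frac12$;
2. $\eta\in(0,1)$ with $C_3\eta\le c_0$;
3. $R$ so large that the coefficient of $Q(U)$ is nonpositive;
4. $K$ so large that $K$ times (9) absorbs the term $\|A\|_4^4$.

This proves (i).

**Part (ii).** The embedding $W\subset V$ is dense and compact. So there is an orthonormal basis $(e_i)$ of $V$, complete and orthogonal in $W$, with
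$$\langle e_i,\varphi\rangle=\lambda_i(e_i,\varphi)_V\qquad(\varphi\in W).$$
Fix $i$. Let $z_k$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection of $e_i$ onto the span of the first $k$ eigenfunctions of $M$. Then $z_k\to e_i$ in $W$.

The field $m=Mz_k$ lies in the same span. Hence, using Lemma 8 in case (D),
$$\lambda_i(e_i,m)_V=\langle z_k,m\rangle=\|m\|_V^2+\kappa Q(A(z_k),A(m))+K\|m\|_2^2\ge\tfrac12\|m\|_V^2 .$$
Thus $\|Mz_k\|_V\le2\lambda_i$. The sequence $(z_k)$ is bounded in $H^3$, and so $e_i\in H^3$. ∎

## 7. Proof of Theorem 1

Put $\mathcal G(t,u)=M^{-1}P\sigma(t,u)$. By (2), $\mathcal G$ has linear growth from $W$ to $HS(W)$. It is also Lipschitz from the $V$ norm to $HS(V)$, because $\|M^{-1}Pb\|_V=\|b\|_{V'}$.

### 7.1. Existence: part (a)

Let $P_k$ be the projection onto $\operatorname{span}(e_1,\dots,e_k)$. It is orthogonal for both $(\cdot,\cdot)_V$ and $\langle\cdot,\cdot\rangle$. Consider
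$$du^k=P_k\big(F(u^k)+M^{-1}Pf\big)dt+P_k\mathcal G(t,u^k)\,dB,\qquad u^k(0)=P_ku_0. \tag{24}$$
This is a finite-dimensional equation with locally Lipschitz coefficients. For $X=1+\langle u^k,u^k\rangle$, Itô's formula and Theorem 2 give
$$dX+2c\Lambda(u^k)^2dt\le\big(CX+\|f\|_2^2\big)dt+d\mathcal M,\qquad d[\mathcal M]\le CX^2dt,$$
where $\mathcal M$ is a continuous local martingale.

Stop when $X$ exceeds a given level, integrate, and take the power $p/2$. The Burkholder–Davis–Gundy inequality bounds the martingale term by
$$C\,\mathbb E\Big(\int X^2dt\Big)^{p/4}\le\varepsilon\,\mathbb E\sup X^{p/2}+C_\varepsilon\,\mathbb E\int X^{p/2}dt .$$
Gronwall's lemma and removal of the stopping show that $u^k$ is global and satisfies (3), uniformly in $k$.

In particular, the variables $\xi_k=\sup_t\|u^k\|_{H^2}$ are tight. On the event $\{\xi_k+\|f\|_{L^2(0,T;L^2)}\le N\}$, the drift integral in (24) is bounded in $C^{1/2}([0,T];V)$, since $\|F(u)\|_V=\|\mathcal N(u)\|_{V'}$. The stochastic integral, stopped when $\|u^k\|_{H^2}$ exceeds $N$, has uniformly bounded moments in $C^{1/3}([0,T];V)$, by Kolmogorov's criterion. By the Arzelà–Ascoli theorem, $(u^k)$ is tight in $C([0,T];V)$.

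Apply Skorokhod's theorem to a subsequence of $(u^k,\xi_k,u_0,f,B)$, keeping the same notation for the new variables. Almost surely, $u^k\to u$ in $C([0,T];V)$ and $\sup_k\xi_k<\infty$. So for every $t$, $u^k(t)\to u(t)$ weakly in $H^2$ and strongly in $W^{1,4}$. It follows that
$$\mathcal N(u^k(t))[e_i]\to\mathcal N(u(t))[e_i]$$
boundedly in $t$. Also $\mathcal G(t,u^k)\to\mathcal G(t,u)$ in $HS(V)$, uniformly in $t$.

The limiting $B$ is a Wiener process for the augmented filtration generated by the limiting $(u,f,B)$, because independence of its increments from the past survives the limit. The stochastic integrals converge in probability by the standard convergence lemma [9, Lemma 2.1]. Thus the equation holds for each $\varphi=e_i$, and by density for all $\varphi\in V$. Estimate (3) follows from lower semicontinuity and Fatou's lemma.

### 7.2. Uniqueness: parts (b) and (d)

The argument is a variant of that in [5, 8]. Let $u_1,u_2\in W$, $z=u_1-u_2$ and $A_i=A(u_i)$. The field
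$$\zeta=u_2\cdot\nabla z-z\cdot\nabla u_2=u_1\cdot\nabla z-z\cdot\nabla u_1$$
belongs to $V$. The transport terms in $(\mathcal N(u_1)-\mathcal N(u_2))[z]$ therefore equal
$$(\upsilon(z),\zeta)=(z,\zeta)_V=-\tfrac12\int z\cdot A_2z-\tfrac\alpha2\int A(z):(z\cdot\nabla A_2)+\alpha\int A(z):(\nabla z\nabla u_2-\nabla u_2\nabla z).$$
The antisymmetric part of $\nabla u_2$ contributes nothing to the last integrand, which is therefore $O(|A_2||A(z)||\nabla z|)$. The integrand of the $\gamma$ term is $O((|A_1|+|A_2|)|A(z)|^2)$. By (4), the $\beta$ term is at most $-\frac\beta4\int(|A_1|^2+|A_2|^2)|A(z)|^2$. Young's inequality gives
$$(\mathcal N(u_1)-\mathcal N(u_2))[z]\le C(1+\|u_2\|_V)\|z\|_V^2+C\int|z||\nabla A_2||\nabla z|. \tag{25}$$

Now let $u_1,u_2$ be two solutions with the same data and noise. Put $y=\|z\|_V^2$, and let $\theta_N$ be the first time at which $\|u_1\|_{H^2}+\|u_2\|_{H^2}$ exceeds $N$. The drift of $z$ is pathwise bounded in $V$, so the Hilbert space Itô formula applies to $y$.

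For $n=2$ we use the Brezis–Gallouet inequality [4]:
$$\|z\|_\infty\lesssim\|z\|_{H^1}\log^{1/2}\big(e+\|z\|_{H^2}/\|z\|_{H^1}\big). \tag{26}$$
Before time $\theta_N$ it bounds the right side of (25) by $C_N\mu(y)$, where $\mu(y)=y\log(e+1/y)$ is increasing and concave. The Itô correction is at most $C_\sigma^2y$. By Jensen's inequality,
$$\mathbb E\,y(t\wedge\theta_N)\le C_N\int_0^t\mu\big(\mathbb E\,y(s\wedge\theta_N)\big)ds .$$
Since $\int_0^1dy/\mu(y)=\infty$, Osgood's lemma gives $y(t\wedge\theta_N)=0$. Letting $N\to\infty$ proves pathwise uniqueness. The same proof applies to solutions defined up to a stopping time.

For $n=3$, the last integral in (25) is $\lesssim\|u_2\|_{W^{2,3}}\,y$. Applying Itô's formula to $y\exp(-C_N\int_0^t(1+\|u_2\|_{W^{2,3}})ds)$ up to $\theta_N$ proves (d).

To finish (b), apply the compactness argument of Section 7.1 to pairs of subsequences of $(u^k)$. Every limit is a pair of solutions with the same data and noise, so its two components coincide. By the Gyöngy–Krylov lemma [11, Lemma 1.1], $u^k$ converges in probability in $C([0,T];V)$ on the original basis. The same passage to the limit shows that the limit is a solution satisfying (3).

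### 7.3. Global $H^3$ regularity: part (c)

Let $n=2$. We use a basis of the type introduced by Cioranescu and Ouazar [7]. On $W\cap H^3$ take the equivalent inner product
$$(u,z)_*=(Mu,Mz)+(\operatorname{curl}Mu,\operatorname{curl}Mz).$$
Its eigenfunctions $e$ relative to $(\cdot,\cdot)_V$ lie in $H^4$. Indeed, $m=Me$ satisfies
$$(m,\varphi)+(\operatorname{curl}m,\operatorname{curl}\varphi)=\lambda(e,\varphi)\qquad(\varphi\in H\cap H^1).$$
This is the Stokes problem with $m\cdot\mathbf n=\operatorname{curl}m=0$ on $\Gamma$, so $m\in H^2$.

In two dimensions $\operatorname{div}A^2$ is a gradient, and $\operatorname{curl}(u\cdot\nabla\upsilon+L^T\upsilon)=u\cdot\nabla\operatorname{curl}Mu$. Together with (11) and $\|S\|_{H^2}\lesssim\|A\|_\infty^2\|A\|_{H^2}$, this gives
$$(F(u),u)_*\le C(1+\|A\|_\infty^2)\|u\|_*^2\qquad(u\in W\cap H^4).$$

Fix $N$. Consider (24) in this new basis, with $F(u)$ multiplied by $\chi(\|A(u)\|_\infty/N)$. Itô's formula for the logarithm gives
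$$\log(e+\|u^k(t)\|_*^2)\le\Xi_k+C\int_0^t\min\big(\|A(u^k)\|_\infty^2,N^2\big)ds, \tag{27}$$
where
$$\Xi_k=\log(e+\|u_0\|_*^2)+C\int_0^T(1+\|f\|_{H^1}^2)\,ds+\sup_{t\le T}|\mathcal M_k(t)|$$
and $\mathcal M_k$ is a martingale with $[\mathcal M_k]_T\le C$. The laws of $\Xi_k$ are tight, uniformly in both $k$ and $N$.

For fixed $N$, (27) shows that $\sup_t\|u^k\|_{H^3}$ is tight. Repeat the compactness argument of Section 7.1, adding to the tuple both $\Xi_k$ and the solution $u$ from part (b). By interpolation, $u^k$ now converges almost surely in $C([0,T];W^{1,\infty})$. Its limit $\hat u$ solves the truncated equation and satisfies (27) with the limit $\Xi$ of $\Xi_k$.

Let $\theta$ be the first time at which $\|A(\hat u)\|_\infty\ge N/2$, or $T$ if there is no such time. By Section 7.2, $\hat u=u$ on $[0,\theta]$. Applying (26) to $|A|^2$ gives
$$\|A\|_\infty^2\lesssim(1+\Lambda(u))\log(e+\|u\|_*^2).$$
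So (27) and Gronwall's lemma yield
$$\sup_{t\le\theta}\log(e+\|u(t)\|_*^2)\le\Xi\exp\Big(C\int_0^T(1+\Lambda(u))\,ds\Big).$$

By (3), the right side is tight uniformly in $N$. Given $\varepsilon>0$, choose $a$, independent of $N$, so that it is at most $a$ with probability at least $1-\varepsilon$. On that event, $\|A(\hat u)\|_\infty\le Ce^{a/2}$ on $[0,\theta]$. If $N>2Ce^{a/2}$, this forces $\theta=T$. The law of $u$ does not depend on $N$, so
$$\mathbb P\Big(\sup_{t\le T}\|u(t)\|_*^2\le e^a\Big)\ge1-\varepsilon .$$
Since $\varepsilon$ is arbitrary, (c) follows. This completes the proof of Theorem 1. ∎

## References

1. A. Almeida, F. Cipriano, Weak solution for 3D-stochastic third grade fluid equations, *Water* 12 (2020).
2. C. Amrouche, D. Cioranescu, On a class of fluids of grade 3, *Int. J. Non-Linear Mech.* 32 (1997).
3. J. M. Bernard, Weak and classical solutions of equations of motion for third grade fluids, *M2AN* 33 (1999).
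4. H. Brezis, T. Gallouet, Nonlinear Schrödinger evolution equations, *Nonlinear Anal.* 4 (1980).
5. V. Busuioc, D. Iftimie, Global existence and uniqueness of solutions for the equations of third grade fluids, *Int. J. Non-Linear Mech.* 39 (2004).
6. V. Busuioc, D. Iftimie, A non-Newtonian fluid with Navier boundary conditions, *J. Dynam. Differential Equations* 18 (2006).
7. D. Cioranescu, E. H. Ouazar, Existence and uniqueness for fluids of second grade, *Collège de France Seminar* VI, Pitman, 1984.
8. F. Cipriano, P. Didier, S. Guerra, Well-posedness of stochastic third grade fluid equation, *J. Differential Equations* 285 (2021).
9. A. Debussche, N. Glatt-Holtz, R. Temam, Local martingale and pathwise solutions for an abstract fluids model, *Physica D* 240 (2011).
10. A. Fröhlich, The Stokes operator in weighted $L^q$-spaces II: weighted resolvent estimates and maximal $L^p$-regularity, *Math. Ann.* 339 (2007).
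11. I. Gyöngy, N. Krylov, Existence of strong solutions for Itô's stochastic equations via approximations, *Probab. Theory Related Fields* 105 (1996).
12. K. Kinra, F. Cipriano, Global-in-time optimal control of stochastic third-grade fluids with additive noise, arXiv:2506.14145.
13. Ju. P. Krasovskiĭ, Isolation of singularities of the Green's function, *Math. USSR-Izv.* 1 (1967).
14. M. Křepela, M. Růžička, A counterexample related to the regularity of the $p$-Stokes problem, arXiv:1711.07834.
15. J.-G. Liu, J. Liu, R. L. Pego, Stability and convergence of efficient Navier–Stokes solvers via a commutator estimate, *Comm. Pure Appl. Math.* 60 (2007).
16. R. Nouira, F. Cipriano, Y. Tahraoui, On the existence and long time behaviour of $H^1$-weak solutions for 2, 3d-stochastic 3rd-grade fluids equations, arXiv:2311.14596.
17. A. Sequeira, J. Videman, Global existence of classical solutions for the equations of third grade fluids, *J. Math. Phys. Sci.* 29 (1995).
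18. Y. Tahraoui, F. Cipriano, Local strong solutions to the stochastic third grade fluid equations with Navier boundary conditions, arXiv:2302.05672.
19. Y. Tahraoui, F. Cipriano, Optimal control of two dimensional third grade fluids, arXiv:2206.15334.
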